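\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fo}{f_{\mathrm{open}}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }
\setlist[enumerate]{label=(\roman*),itemsep=1pt,topsep=3pt}

\title{Asteroidal Triples and Friends:\\ Short Proofs of Matrix Multiplication Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nogler, Totschnig and Vassilevska Williams recently showed that graphs without asteroidal
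triples (AT-free graphs) can be recognized deterministically in $\Ot(n^\omega)$ time. The hard
part of their proof is an extremal theorem: deleting closed neighborhoods from an AT-free graph
produces only $O(n\log n)$ distinct components.

We give a short proof that needs no extremal theorem. Once the components are known, it suffices
to count the triangles of one $n$-vertex graph and to subtract a number computed in $O(n^2)$
time. With weights, the same formula counts all asteroidal triples. We also shorten the proofs
for listing dominating pairs and two-pairs, and we prove the extremal theorem itself in a few
lines.
\end{abstract}

\section{Introduction}

Many structures in a graph can be read off the components that remain when the closed
neighborhood of one vertex is deleted. This gives cubic algorithms for finding them. Kratsch and
Spinrad~\cite{KS} obtained subcubic algorithms, together with evidence that $n^{\omega-o(1)}$
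time is necessary, where $\omega$ is the matrix multiplication exponent. Nogler, Totschnig and
Vassilevska Williams~\cite{NTV} closed the gap with deterministic $\Ot(n^\omega)$-time
algorithms. They single out the recognition of AT-free graphs as a case in which the algorithm is
simple but its analysis is not. This paper supplies an algorithm with a simple analysis.

\subsection{The problems}

Let $G=(V,E)$ be a graph with $n$ vertices.
\begin{itemize}[itemsep=1pt]
\item The \emph{neighborhood-deleted components} are the components of the graphs $G-N[x]$ for
$x\in V$.
\item An \emph{asteroidal triple} (AT) consists of three pairwise nonadjacent vertices, each two
of which are joined by a path missing the closed neighborhood of the third~\cite{LB}.
\item Distinct vertices $u,v$ form a \emph{dominating pair} if every $u$--$v$ path meets $N[w]$
for every $w\in V$.
\item Distinct vertices $u,v$ form a \emph{two-pair} if every induced $u$--$v$ path has exactly
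two edges.
\end{itemize}

\subsection*{Our Results}

We prove all four main theorems of~\cite{NTV}. The only outside result needed is the algorithm of
Alon and Naor for witnesses of Boolean products, on which~\cite{NTV} also relies. The first
theorem is a subroutine for the other three. Its proof in~\cite{NTV} is already short, and we
repeat that argument to be self-contained. Below, $\MM(p,q,r)$ is the time for a $p\times q$ by
$q\times r$ matrix product.

\begin{mtheorem}[\cite{NTV}]\label{thm:cc}
Given $G$ and a nonempty family $\mS$ of subsets of $V$, the components of all graphs $G[S]$,
$S\in\mS$, can be computed deterministically in $\Ot(\MM(|\mS|,n,n))$ time.
\end{mtheorem}

Taking the sets $V\setminus N[x]$ gives the neighborhood-deleted components in $\Ot(n^\omega)$
time.\footnote{The remaining problems of~\cite{KS,NTV} follow. An \emph{extremity} is a vertex
$x$ with $G-N[x]$ connected. By Chv\'atal~\cite{Ch}, a non-complete graph has a star cutset if
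and only if some $G-N[x]$ has at least two components or $N[u]\subseteq N[v]$ for some $u\neq v$.
The last condition is read off the square of the adjacency matrix.} Our main contribution is a
new proof of the next theorem.

\begin{mtheorem}[\cite{NTV}]\label{thm:at}
Whether $G$ is AT-free can be decided deterministically in $\Ot(n^\omega)$ time.
\end{mtheorem}

The new proof also counts the ATs in the same time (Corollary~\ref{cor:count}). The algorithm
of~\cite{NTV} does not do this, since it stops as soon as it sees too many components.

\begin{mtheorem}[\cite{NTV}]\label{thm:dom}
All dominating pairs of $G$ can be listed deterministically in $\Ot(n^\omega)$ time.
\end{mtheorem}

\begin{mtheorem}[\cite{NTV}]\label{thm:two}
All two-pairs of $G$ can be listed deterministically in $\Ot(n^\omega)$ time.
\end{mtheorem}

Given the components, each of the last three algorithms is one or two $n\times n$ matrix products
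and $\Ot(n^2)$ further steps. None of them uses the structural theorem of~\cite{NTV}. As that
theorem is interesting in itself, we also give it a short proof, which improves the bound
$400\,n\log n$ by a constant factor.

\begin{theorem}\label{thm:few}
If $G$ is AT-free, at most $4n(1+\ln n)$ distinct vertex sets are neighborhood-deleted components
of $G$.
\end{theorem}

\section{Overview}

\subsection{Recognizing AT-free Graphs}

Earlier algorithms look for a triangle in the knotting graph of Gallai~\cite{Ga}, which has a
vertex for every pair consisting of a vertex $x$ and a component of $G-N[x]$; see
K\"ohler~\cite{Ko} and~\cite{KS}. This graph may have $\Theta(n^2)$ vertices. It is shown
in~\cite{NTV} that one representative $x$ per distinct component is enough, and that in an
AT-free graph only $O(n\log n)$ components are distinct. The second step combines Mantel's
theorem, a dyadic decomposition in two parameters, a count of walks and the Cauchy--Schwarz
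inequality.

We keep the representatives of~\cite{NTV} and discard the second step. An independent triple
fails to be an AT when one of its vertices separates the other two. The pairs separated by a
given vertex are easy to count from the sizes of its components. So we would like to count
independent triples and subtract the separated ones. The obstacle is that a triple can have
several separating vertices.

This happens only when two of its vertices cut off the very same component, and representatives
rule that out. We therefore count triangles in the graph $H$ of those non-edges whose ends both
represent the component containing the other end. Now a second error appears: two $H$-neighbors
of $x$ that $x$ separates need not be adjacent in $H$. But in that case the two neighbors
determine $x$ up to two choices, so all such errors can be listed in $O(n^2)$ time.

\subsection{Listing Dominating Pairs and Two-Pairs}

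For dominating pairs, \cite{NTV} handles the largest component of each $G-N[x]$ by a matrix
product, and the rest by a frequency threshold with an amortized analysis. We pick instead the
component containing the next non-neighbor of $x$ in a cyclic order. These $n$ components include
every inclusion-maximal one, so the matrix product alone suffices.

For two-pairs we follow~\cite{NTV} in testing one candidate per component. There the test has two
stages, and the edge count of the second is analyzed under the assumption that the first has
passed. We use a single edge count that is valid unconditionally.

\subsection*{Open Problems}

We do not know whether the logarithm in Theorem~\ref{thm:few} is needed. We also leave open the
question from~\cite{NTV} of deciding in $\Ot(n^\omega)$ time, for all pairs of vertices, whether
the pair extends to an AT.

\section{Preliminaries}

\paragraph{Graph notation.}
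Graphs are simple and undirected, $V=\{1,\dots,n\}$, and $A$ is the adjacency matrix of $G$. For
$C\subseteq V$, the set $N(C)$ consists of the vertices outside $C$ with a neighbor in $C$. Write
$G_x=G-N[x]$. Let $\mC_x$ be the family of vertex sets of the components of $G_x$, and let
$C_x(y)$ be the one containing $y$. Put $\mC=\bigcup_x\mC_x$, so that equal vertex sets are
identified. For $C\in\mC$ define
\[
R(C)=\{x: C\in\mC_x\},\qquad r(C)=\min R(C),
\]
and call $r(C)$ the \emph{representative} of $C$. Since a component of $G_x$ has no outside
neighbor in $G_x$, and is not adjacent to $x$,
\begin{equation}\label{eq:boundary}
N(C)\subseteq N(x)\qquad\text{for all }x\in R(C).
\end{equation}
A vertex $x$ \emph{separates} $y$ and $z$ if they lie in different components of $G_x$. In that
case $\{x,y,z\}$ is independent. An independent triple is an AT exactly when none of its vertices
separates the other two.

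\paragraph{Matrix multiplication and witnesses.}
Matrix products are taken over the integers, with entries of logarithmic length. The notation
$\Ot$ hides polylogarithmic factors, and as in~\cite{NTV} we write $n^\omega$ for $\MM(n,n,n)$. A
\emph{witness} for the entry $(i,j)$ of a product $PQ$ of $0/1$ matrices is an index $k$ with
$P[i,k]=Q[k,j]=1$.

\begin{theorem}[Alon and Naor~\cite{AN}]\label{thm:wit}
For $0/1$ matrices $P$ and $Q$ of sizes $p\times q$ and $q\times r$, a witness for every nonzero
entry of $PQ$ can be found deterministically in $\Ot(\MM(p,q,r))$ time.
\end{theorem}

Alon and Naor state the square case, which is all that Main
Theorems~\ref{thm:at}--\ref{thm:two} need. Their reduction does not depend on the shape of the
matrices, and the rectangular form is the one used in~\cite{NTV}.

\paragraph{Computing representatives.}
Given the families $\mC_x$, insert their members into a trie as sorted lists, for $x=1,\dots,n$
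in turn. The lists have total length at most $n^2$. Thus in $\Ot(n^2)$ time we obtain tables
giving, for all distinct nonadjacent $x,y$, a name for $C=C_x(y)$ and the values $r(C)$ and
$|R(C)|$.

\section{Proofs}

\subsection{Components of Induced Subgraphs}

The following algorithm, from~\cite{NTV}, runs Bor\r{u}vka's merging scheme on all sets at once.

\begin{proof}[Proof of Main Theorem~\ref{thm:cc}]
Let $\ell=\lfloor\log_2 n\rfloor+1$.

\step{The algorithm.}
For each $S\in\mS$, maintain a partition of $S$ into connected parts, starting from singletons.
Perform $\ell$ rounds of the following.
\begin{enumerate}
\item Label each $w\in S$ with the least vertex of its part, written with $\ell$ bits.
\item For each position $i$ and bit $b$, form the $0/1$ matrix $M_{i,b}$ with $M_{i,b}[S,w]=1$
when $w\in S$ and the $i$-th bit of its label in $S$ is $b$. Find witnesses for $M_{i,b}A$.
\item A witness $w$ for an entry $(S,u)$ with $u\in S$ gives an edge $uw$ of $G[S]$. Merge parts
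along all these edges.
\end{enumerate}

\step{Correctness.}
Call a part \emph{unfinished} if it is not a component of $G[S]$. Such a part contains a vertex
$u$ with a neighbor in $S$ of a different label. Say that this label has bit $b$ at position $i$
and the label of $u$ does not. Then the entry $(S,u)$ of $M_{i,b}A$ is nonzero, and its witness
lies in another part. So every unfinished part merges with another, and their number at least
halves in each round. As $2^\ell>n$, none remains at the end.

\step{Runtime.}
There are $2\ell^2$ calls to Theorem~\ref{thm:wit} and $\Ot(|\mS|n)$ other steps.
\end{proof}

\subsection{Recognizing AT-free Graphs}

We start with two elementary facts. Both occur in some form in~\cite{NTV}, and arguments like the
first go back at least to~\cite{BKKM}.

\begin{proposition}\label{prop:sep}
If $x$ separates $y$ and $z$, then $C_y(z)=C_x(z)$ or $C_y(z)=C_y(x)$.
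\end{proposition}

\begin{proof}
The set $C=C_x(z)$ is connected and misses $N[y]$, so $C\subseteq C_y(z)$. If the inclusion is
strict, then $C_y(z)$ contains a vertex of $N(C)\subseteq N(x)$. Since $x\notin N[y]$, it then
contains $x$.
\end{proof}

In an AT, the \emph{side} of a vertex $x$ is the component of $G_x$ containing the other two
vertices.

\begin{lemma}\label{lem:swap}
Let $\{x,y,z\}$ be an AT in which $x$ has side $X$, and let $x'\in R(X)$. Then $\{x',y,z\}$ is an
AT with the same three sides.
\end{lemma}

\begin{proof}
As $y,z\in X\in\mC_{x'}$, the new triple is independent and $C_{x'}(y)=C_{x'}(z)=X$. Take a
$z$--$x$ path in $G_y$. It starts in $X$ and ends outside $X$, so it meets
$N(X)\subseteq N(x')$. Hence $x'\in C_y(z)$. Symmetrically, $x'\in C_z(y)$.
\end{proof}

Let $H$ be the graph on $V$ in which two distinct vertices $x,y$, nonadjacent in $G$, are joined
when
\[
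r(C_x(y))=x\quad\text{and}\quad r(C_y(x))=y.
\]
A \emph{fork} $(x;\{y,z\})$ consists of two edges $xy,xz$ of $H$ such that $x$ separates $y$ and
$z$ in $G$. It is \emph{closed} if $yz$ is an edge of $H$, and \emph{open} otherwise. The next
lemma is the key to the proof.

\begin{lemma}\label{lem:fork}
Let $(x;\{y,z\})$ be a fork.
\begin{enumerate}[label=(\alph*)]
\item If it is closed, then $C_y(z)=C_y(x)$ and $C_z(y)=C_z(x)$. Thus $x$ is the only vertex of
the triple that separates the other two.
\item If it is open, then $x\in\{r(C_y(z)),\,r(C_z(y))\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:sep}, the component $C_y(z)$ is either $C_y(x)$, whose representative is
$y$, or $C_x(z)$, whose representative is $x$. Likewise, $C_z(y)$ is either $C_z(x)$, with
representative $z$, or $C_x(y)$, with representative $x$. By the definition of $H$, the fork is
closed exactly when the first alternative holds both times.
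\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:at}]
\leavevmode
\step{The algorithm.}
\begin{enumerate}
\item Compute all $\mC_x$ by Main Theorem~\ref{thm:cc}, then the representatives, and then the
adjacency matrix $B$ of $H$.
\item Compute the number $t=\tr(B^3)/6$ of triangles of $H$, as in~\cite{IR}.
\item Compute the number of forks,
\[
f=\frac12\sum_{x\in V}\sum_{C\in\mC_x}|N_H(x)\cap C|\cdot|N_H(x)\setminus C|.
\]
\item For each pair $\{y,z\}$ that is nonadjacent in both $G$ and $H$, and each $x$ in the set
$\{r(C_y(z)),r(C_z(y))\}$, test whether $(x;\{y,z\})$ is a fork. Let $\fo$ be the number of forks
found.
\item Declare $G$ to be AT-free if and only if $t-f+\fo=0$.
\end{enumerate}

\step{Correctness.}
By Lemma~\ref{lem:fork}(b), step (iv) finds every open fork, so there are $f-\fo$ closed forks. A
triangle of $H$ is independent in $G$. It therefore fails to be an AT exactly when it is the
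vertex set of a closed fork, and by Lemma~\ref{lem:fork}(a) this fork is unique. Hence
\[
t-f+\fo=\#\{\text{triangles of $H$ that are ATs of $G$}\}.
\]
If $G$ is AT-free, this number is zero. If $G$ has an AT, use Lemma~\ref{lem:swap} three times to
replace each vertex by the representative of its side. The resulting AT is a triangle of $H$, so
the number is positive.

\step{Runtime.}
Steps (i) and (ii) take $\Ot(n^\omega)$ time, and the others take $O(n^2)$ time.
\end{proof}

This completes the proof of the recognition theorem. Adding weights gives more.

\begin{corollary}\label{cor:count}
The number of ATs of $G$ can be computed deterministically in $\Ot(n^\omega)$ time.
\end{corollary}

\begin{proof}
Consider an AT with sides $X,Y,Z$. By Lemma~\ref{lem:swap}, the ATs with these sides are the
triples with one vertex from each of $R(X),R(Y),R(Z)$. These sets are pairwise disjoint; for
instance, $R(X)\subseteq Y$ while $R(Y)$ misses $Y$. So there are $|R(X)||R(Y)||R(Z)|$ such ATs,
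and exactly one of them is a triangle of $H$.

Put $W[x,y]=|R(C_x(y))|$ if $xy$ is an edge of $H$, and $W[x,y]=0$ otherwise. Then $\tr(W^3)/3$
is the sum of $W[x,y]W[y,z]W[z,x]$ over both cyclic orientations of all triangles of $H$. A
triangle that is an AT contributes $2|R(X)||R(Y)||R(Z)|$. By Lemma~\ref{lem:fork}(a), the
triangle of a closed fork $(x;\{y,z\})$ contributes
\[
g(x;\{y,z\})=W[y,x]\,W[z,x]\,\bigl(W[x,y]+W[x,z]\bigr).
\]
Twice the number of ATs is thus $\tr(W^3)/3$ minus the sum of $g$ over the closed forks. The sum
of $g$ over all forks is
\[
\sum_{x\in V}\ \sum_{y\in N_H(x)}W[x,y]\,W[y,x]\sum_{z\notin C_x(y)}W[z,x],
\]
which takes $O(n^2)$ time using one subtotal for each $x$ and $C\in\mC_x$. The open forks are
listed in step (iv), so their share can be removed in $O(n^2)$ time.
\end{proof}

\subsection{Listing Dominating Pairs}

Place $1,\dots,n$ around a circle. If $N[x]\neq V$, let $K_x$ be the component of $G_x$
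containing the first vertex after $x$ that is outside $N[x]$. Otherwise let $K_x=\varnothing$.

The first paragraph of the next proof is a known maximality argument (see~\cite{NTV}
and~\cite[Lemma~2]{HKLLW}). What we add is the use of the circle.

\begin{lemma}\label{lem:circle}
Every $C\in\mC$ is contained in some $K_x$.
\end{lemma}

\begin{proof}
We may assume that $C$ is inclusion-maximal in $\mC$. The set $X=V\setminus(C\cup N(C))$ contains
$R(C)$ and so is nonempty. For every $x\in X$, the connected set $C$ lies in a component of
$G_x$, and by maximality it is that component. Hence $N(C)\subseteq N(x)$
by~\eqref{eq:boundary}.

Erase $N(C)$ from the circle. What is left is $X\cup C$, so some $x\in X$ is directly followed by
some $c\in C$. All erased vertices between them are neighbors of $x$. Thus $c$ is the first
vertex after $x$ outside $N[x]$, and $K_x=C$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:dom}]
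\leavevmode
\step{The algorithm.}
Compute all $\mC_x$, and form the $0/1$ matrix $M$ with $M[u,x]=1$ when $u\in K_x$. Output the
pairs $u\neq v$ with $(MM^\top)[u,v]=0$.

\step{Correctness.}
A pair $u,v$ is not dominating exactly when some $u$--$v$ path misses some $N[w]$, that is, when
some $C\in\mC$ contains both vertices. By Lemma~\ref{lem:circle}, this holds exactly when some
$K_x$ contains both.

\step{Runtime.}
After Main Theorem~\ref{thm:cc}, there is one product and $O(n^2)$ other work.
\end{proof}

\subsection{Listing Two-Pairs}

Adjacent vertices never form a two-pair. For nonadjacent ones we use the criterion of Arikati and
Pandu Rangan~\cite{AP}.

\begin{proposition}\label{prop:two}
Let $u\in C\in\mC_v$. Then $u,v$ form a two-pair if and only if $N(C)\subseteq N(u)$.
\end{proposition}

\begin{proof}
On an induced $u$--$v$ path, the predecessor $s$ of $v$ lies in $N(C)$, and the path has two
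edges exactly when $s\in N(u)$. Every $s\in N(C)$ occurs as such a predecessor: append $v$ to a
shortest $u$--$s$ path in $G[C\cup\{s\}]$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:two}]
Write $d(w,u)=|N(w)\setminus N(u)|=\deg(w)-A^2[w,u]$.

\step{The algorithm.}
Compute all $\mC_v$ and $A^2$. For each $v\in V$ and $C\in\mC_v$, choose $u\in C$ minimizing
$d(v,u)$ and evaluate
\[
\Delta=\sum_{w\in C}d(w,u)-\sum_{s\in C\setminus N(u)}d(s,v).
\]
If $\Delta=0$, output $\{v,u'\}$ for every $u'\in C$ with $d(v,u')=d(v,u)$.

\step{Correctness.}
The first sum counts the ordered pairs $(w,s)$ of adjacent vertices with $w\in C$ and
$s\notin N(u)$. The second counts those among them with $s\in C$, since
$N(s)\setminus N(v)=N(s)\cap C$ for $s\in C$. So $\Delta$ is the number of edges between $C$ and
$N(C)\setminus N(u)$, and $\Delta=0$ exactly when $N(C)\subseteq N(u)$.

For every $u'\in C$ we have $d(v,u')=|N(v)\setminus N(C)|+|N(C)\setminus N(u')|$. Hence, if any
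vertices of $C$ satisfy the criterion of Proposition~\ref{prop:two}, they are precisely the
minimizers of $d(v,\cdot)$ on $C$. Testing one minimizer is therefore enough.

\step{Runtime.}
Each pair $(v,C)$ costs $O(|C|)$, so the work after the components and $A^2$ is $O(n^2)$.
\end{proof}

\subsection{The Number of Components of an AT-free Graph}

Nothing above depends on this subsection. As in~\cite{NTV}, we apply Mantel's theorem~\cite{Ma}:
a triangle-free graph on $t$ vertices has at most $t^2/4$ edges. Using one vertex per component
lets a harmonic sum replace the rest of their argument.

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Fix $x$, list $\mC_x$ as $C_1,\dots,C_k$ with $|R(C_1)|\le\dots\le|R(C_k)|$, and pick
$z_i\in C_i$. Call distinct indices $i,j$ \emph{linked} if $z_i\in R(C_j)$ or $z_j\in R(C_i)$.

If $i,j$ are not linked, Proposition~\ref{prop:sep} gives $C_{z_i}(z_j)=C_{z_i}(x)$, and the same
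with $i,j$ exchanged. Three pairwise unlinked indices would thus give an AT. By Mantel's theorem,
at least $\binom t2-t^2/4$ pairs among the first $t$ indices are linked. Every $R(C_j)$ also
contains $x$, so
\[
t\,|R(C_t)|\ \ge\ \sum_{j\le t}|R(C_j)|\ \ge\ t+\binom t2-\frac{t^2}{4}\ \ge\ \frac{t^2}{4}.
\]
Hence $|R(C_t)|\ge t/4$ for all $t\le k$. Each $C\in\mC$ belongs to $|R(C)|$ of the families
$\mC_x$, and therefore
\[
|\mC|=\sum_{x\in V}\sum_{C\in\mC_x}\frac1{|R(C)|}\le n\sum_{t=1}^{n}\frac4t\le 4n(1+\ln n).
\qedhere
\]
\end{proof}

\end{document}
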